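\documentclass{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{\bf Optimal colorings induce polynomially long rainbow paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every optimal coloring of a $K_r$-free graph of chromatic number
$\chi$ has a rainbow induced path on at least $\frac14\chi^{1/r}$ vertices, and
that every proper coloring has one on at least $\frac12\chi_f^{1/(r-1)}$
vertices, where $\chi_f$ is the fractional chromatic number. This establishes a
polynomial form of Aravind's conjecture, and of its extension to $K_r$-free
graphs, in these two settings. We do not obtain a bound polynomial in $\chi$ for
arbitrary colorings.
\end{abstract}

\section{Introduction}

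A graph of chromatic number $\chi$ has long paths for two classical reasons.
By the Gallai--Roy theorem, each of its proper colorings has a path on $\chi$
vertices which is {\it rainbow}, meaning that no color appears twice on it.
By an argument of Gy\'arf\'as~\cite{gya}, if the graph is triangle-free, then it
also has an induced path on $\chi$ vertices. Both proofs take a few lines, but
they do not combine. The first one has no control over chords, and the second one
may be forced through a color that it has already used.

Aravind conjectured that a single path can do both jobs: every properly colored
triangle-free graph should have a rainbow induced path on $\chi$ vertices
(see~\cite{bbcf,survey}). Aravind, Cambie, Cames van Batenburg, de Joannis de
Verclos, Kang and Patel~\cite{acc} extended the conjecture to $K_r$-free graphs,
asking for $\chi^{1/(r-2)}$ vertices.

Good bounds are known when short cycles are excluded. Babu, Basavaraju, Chandran
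and Francis~\cite{bbcf} proved Aravind's conjecture for graphs of girth at least
$\chi$, and Gy\'arf\'as and S\'ark\"ozy~\cite{gs} found long rainbow induced paths
in graphs of girth five. For $K_r$-free graphs in general, Scott and
Seymour~\cite{ss} proved that the length of a longest rainbow induced path tends
to infinity with $\chi$, although very slowly. In the triangle-free case,
Aravind, Gupta and Mathew~\cite{agm} improved their bound to
$(\log\chi)^{1/2-o(1)}$. Before asking for the right exponent, one should
therefore ask whether some power of $\chi$ can be guaranteed at all.

Our goal is to answer this question for {\it optimal} colorings, those with
exactly $\chi$ colors. The same proof covers several other cases. Let $G$ be a
$K_r$-free graph on $n$ vertices with at least one edge, properly colored with $m$
colors, and let $t$ be the largest number of vertices of a rainbow induced path.
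We show that
\[
t\geq \tfrac14\,\chi(G)^{1/r}\qquad\text{if } m=\chi(G),
\]
and that, whatever the coloring,
\[
t\geq \tfrac12\,\chi_f(G)^{1/(r-1)},\qquad
t\geq \tfrac13\left(\frac{\chi(G)}{\ln n}\right)^{1/(r-1)},\qquad
t\geq \tfrac13\left(\frac{\chi(G)}{\ln m}\right)^{1/r}.
\]
These exponents have the right order in $r$. Indeed, there are $K_r$-free graphs
whose stable sets, and hence whose induced paths, have at most
$\chi^{2/(r-1)+o(1)}$ vertices (see~\cite{acc}).

This falls short of the conjectures in two ways. The exponent is $1/r$ or
$1/(r-1)$ rather than $1/(r-2)$. Moreover, for arbitrary colorings, our bounds in
terms of $\chi$ lose a factor $\ln m$ or $\ln n$. They remain polynomial as long
as the number of colors is at most $\exp(\chi^{1-\varepsilon})$ for some fixed
$\varepsilon>0$.

The proof sorts the vertices into levels. The level of $v$ is the number of
vertices of the lexicographically least rainbow induced path ending at $v$.
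Without colors, this is a way of running Gy\'arf\'as' argument in all branches at
once, and the levels of a triangle-free graph are stable. With colors, a level
may contain edges, but they can be oriented so that every vertex points to fewer
than $t$ colors. Standard tools then color such a graph efficiently. The closest
earlier argument is that of Scott and Seymour~\cite{ss}, who grade vertices
according to the first branch from which a rainbow induced path reaches them.

All graphs are finite and simple. A {\it colored graph} is a graph $G$ with a
proper coloring $c$, and its induced subgraphs inherit this coloring. We view a
path as a sequence of vertices, so that it has a first and a last vertex. Its
{\it order} is its number of vertices. If $S$ is a sequence, then $Sv$ is obtained
by appending $v$ to it. For $X\subseteq V(G)$, we write $\chi(X)$ and $\chi_f(X)$
for $\chi(G[X])$ and $\chi_f(G[X])$. Recall that $\chi_f(G)\leq 1/p$ if and only
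if some random stable set contains each vertex with probability at least $p$.
Both $\chi$ and $\chi_f$ are subadditive over partitions of the vertex set.

\section{Least paths}

Let $G$ be a colored graph, and fix any linear order on $V(G)$. We compare
sequences of vertices lexicographically: $P<Q$ if $P$ is a proper initial segment
of $Q$, or if $P$ has the smaller vertex at the first position where they differ.
The only property of this order that we need is the following.

\begin{fact}\label{interval}
If $P\leq R\leq Q$, and both $P$ and $Q$ begin with a sequence $S$, then $R$ begins
with $S$.
\end{fact}

\begin{proof}
If $R$ is a proper initial segment of $S$, then $R<P$. If $R$ and $S$ differ at
some position, then the first such position gives $R<P$ or $R>Q$.
\end{proof}

For every vertex $v$, let $P_v$ be the least rainbow induced path whose last
vertex is $v$. It exists, since $v$ alone is such a path. We write $u\prec v$ if
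$P_u<P_v$, and this is a linear order on $V(G)$.

\begin{lemma}\label{extend}
Let $uv$ be an edge with $u\prec v$. If the color $c(v)$ does not appear on
$P_u$, then $P_v=Sv$ for some nonempty initial segment $S$ of $P_u$.
\end{lemma}

\begin{proof}
The vertex $v$ is not on $P_u$, since its color is not, and it has a neighbor on
$P_u$, namely $u$. Let $p$ be its first neighbor on $P_u$, and let $S$ be the
initial segment of $P_u$ ending at $p$. Then $Sv$ is a rainbow induced path
ending at $v$, and so
\[
P_u<P_v\leq Sv.
\]
By Fact~\ref{interval}, the path $P_v$ begins with $S$. Since $P_v$ is induced and
$pv$ is an edge, $v$ immediately follows $p$ on $P_v$. Thus $P_v=Sv$.
\end{proof}

The {\it level} $L_i$ is the set of vertices $v$ for which $P_v$ has order $i$.
We partition each level into {\it cells}: two vertices $u,v$ are in the same cell
if $P_u$ and $P_v$ agree except for their last vertex. In particular $L_1$ is a
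single cell. By Fact~\ref{interval}, the cells of $L_i$ are intervals of
$(L_i,\prec)$, so they are themselves linearly ordered.

\begin{lemma}\label{cells}
Let $uv$ be an edge inside a level, with $u\prec v$. If $u$ and $v$ are in
different cells, then $c(v)$ appears on $P_u-u$. Moreover, if $G$ is $K_r$-free
with $r\geq3$, then every cell induces a $K_{r-1}$-free graph.
\end{lemma}

\begin{proof}
Assume that $c(v)$ does not appear on $P_u-u$. As $c(u)\neq c(v)$,
Lemma~\ref{extend} gives $P_v=Sv$ for a nonempty initial segment $S$ of $P_u$.
Since $P_u$ and $P_v$ have the same order, we get $P_u=Su$. Hence $u$ and $v$ are in
the same cell, which proves the first statement.

The same argument shows that $L_1$ is stable: for $u\in L_1$ the sequence $P_u-u$
is empty, while $S$ is not. Every other cell is contained in the neighborhood of
a vertex, namely the common second to last vertex of its paths. So all cells are
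$K_{r-1}$-free.
\end{proof}

\section{Narrow sets}

A set $X$ of vertices of a colored graph is {\it $d$-narrow} if it has a linear
order in which, for every $u\in X$, the later neighbors of $u$ in $X$ use at most
$d$ colors. There is no bound on the number of these neighbors, nor on the number
of colors of the earlier ones.

The next theorem is the structural part of our result. It holds for every proper
coloring.

\begin{theorem}\label{partition}
Let $r\geq2$ and $t\geq1$. Let $G$ be a $K_r$-free colored graph in which every
rainbow induced path has order at most $t$. Then $V(G)$ can be partitioned into
$t^{r-2}$ sets, possibly empty, each of which is $(r-2)(t-1)$-narrow.
\end{theorem}

\begin{proof}
We use induction on $r$. If $r=2$, then $G$ has no edge and $V(G)$ is $0$-narrow.
Let $r\geq3$. The levels $L_1,\dots,L_t$ partition $V(G)$. By Lemma~\ref{cells},
every cell $C$ induces a $K_{r-1}$-free graph, and its rainbow induced paths are
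rainbow induced paths of $G$. By induction, $C$ has a partition into sets $C^j$,
where $1\leq j\leq t^{r-3}$, each with an order showing that it is
$(r-3)(t-1)$-narrow.

Let $X_{i,j}$ be the union of the sets $C^j$ over all cells $C$ of $L_i$. These
$t^{r-2}$ sets partition $V(G)$. We order $X_{i,j}$ by listing the sets $C^j$ in the
order of their cells, each with its own order.

Consider a vertex $u\in C^j$. Its later neighbors in $C^j$ use at most
$(r-3)(t-1)$ colors. Any other later neighbor $v$ in $X_{i,j}$ belongs to a later
cell of $L_i$. Thus $u\prec v$, and by Lemma~\ref{cells} the color $c(v)$ is one of
the at most $t-1$ colors of $P_u-u$. This gives at most $(r-2)(t-1)$ colors in all.
\end{proof}

\section{Coloring narrow sets}

Narrowness is a bound on the directed local chromatic number of K\"orner, Pilotto
and Simonyi~\cite{kps}, and the two lemmas of this section are known in that
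language or in the language of distributed coloring. For the fractional bound, see
Simonyi, Tardos and Zsb\'an~\cite{stz}. The bounds in terms of the number of colors
are Linial's color reduction~\cite{lin}, which rests on the cover-free families of
Erd\H{o}s, Frankl and F\"uredi~\cite{eff}. We include the short proofs.

Throughout this section, $X$ is a $d$-narrow set with a fixed order witnessing
this. For $u\in X$, we denote by $B(u)$ the set of colors of the later neighbors of
$u$ in $X$. Thus $|B(u)|\leq d$ and $c(u)\notin B(u)$.

\begin{lemma}\label{random}
We have $\chi_f(X)\leq e(d+1)$. If $X$ has at most $n$ vertices and uses at most $m$
colors, where $n,m\geq2$, then
\[
\chi(X)\leq 6(d+1)\ln n\qquad\text{and}\qquad \chi(X)\leq 6(d+1)^2\ln m.
\]
\end{lemma}

\begin{proof}
If $d=0$, then $X$ is stable, so we assume $d\geq1$. Select every color
independently with probability $1/(d+1)$. Let $I$ be the set of vertices $u\in X$
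such that $c(u)$ is selected and no color of $B(u)$ is. If $v$ is a later neighbor
of some $u\in I$, then $c(v)$ is not selected, so $v\notin I$. Hence $I$ is stable.
It contains each vertex of $X$ with probability at least
\[
\frac1{d+1}\left(1-\frac1{d+1}\right)^d\geq\frac1{e(d+1)},
\]
which proves the first statement.

Whether $u$ belongs to $I$ depends only on the pair $(c(u),B(u))$. Let $M\geq2$ be
an upper bound on the number of distinct such pairs, and take
$N=\lceil e(d+1)\ln M\rceil$ independent copies of $I$. A given pair is missed by
all of them with probability less than $\exp(-N/(e(d+1)))\leq1/M$. So for some
outcome these $N$ stable sets cover $X$, and
\[
\chi(X)\leq N\leq 6(d+1)\ln M.
\]
We can take $M=n$. We can also take $M=m^{d+1}$, since a pair is determined by a
sequence of $d+1$ colors: first $c(u)$, then the elements of $B(u)$, then further
copies of $c(u)$ if needed.
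\end{proof}

When the number of colors is polynomial in $d$, the logarithm can be avoided.

\begin{lemma}\label{algebraic}
Let $h\geq1$ be an integer and let $q>dh$ be a prime. If $X$ uses at most $q^{h+1}$
colors, then $\chi(X)\leq q^2$.
\end{lemma}

\begin{proof}
Assign to the colors $a$ used on $X$ distinct polynomials $f_a$ of degree at most
$h$ over $\mathbb F_q$. Two of them agree on at most $h$ points. Since $q>dh$, every
$u\in X$ has a point $x_u\in\mathbb F_q$ such that $f_{c(u)}(x_u)\neq f_b(x_u)$ for
all $b\in B(u)$. Give $u$ the new color $(x_u,f_{c(u)}(x_u))$.

If a later neighbor $v$ of $u$ had the same new color, then we would have $x_v=x_u$
and $f_{c(v)}(x_u)=f_{c(u)}(x_u)$. This is impossible since $c(v)\in B(u)$.
\end{proof}

Some dependence on $m$ or $n$ is unavoidable in these bounds on $\chi(X)$. Consider
the shift graph, whose vertices are the pairs $(i,j)$ with $1\leq i<j\leq m$, and in
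which $(i,j)$ is adjacent to $(j,k)$. Color and order its vertices by their first
coordinate. The vertex set is then $1$-narrow, but the chromatic number grows with
$m$. This is the only step at which our proof fails to give a polynomial bound for
arbitrary colorings.

\section{Rainbow induced paths have polynomial length}

We first derive the bounds which hold for all proper colorings.

\begin{theorem}\label{general}
Let $r\geq3$, and let $G$ be a $K_r$-free graph on $n$ vertices with at least one
edge, properly colored with $m$ colors. Let $t$ be the largest order of a rainbow
induced path. Then
\begin{align*}
\chi_f(G)&\leq e(r-2)\,t^{r-1}\leq(2t)^{r-1},\\
\chi(G)&\leq 6(r-2)\,t^{r-1}\ln n\leq(3t)^{r-1}\ln n,\\
\chi(G)&\leq 6(r-2)^2\,t^{r}\ln m\leq(3t)^r\ln m.
\end{align*}
\end{theorem}

\begin{proof}
By Theorem~\ref{partition}, $V(G)$ is the union of $t^{r-2}$ sets which are
$d$-narrow, where $d=(r-2)(t-1)$. Note that $d+1\leq(r-2)t$. Applying
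Lemma~\ref{random} to each set and summing gives the first inequality of each line.
The second ones follow from $e(r-2)\leq2^{r-1}$, $6(r-2)\leq3^{r-1}$ and
$6(r-2)^2\leq3^r$.
\end{proof}

In an optimal coloring, any family of color classes is again optimally colored.
We can therefore keep only polynomially many colors, and apply
Lemma~\ref{algebraic}.

\begin{theorem}\label{optimal}
Let $r\geq3$. Every optimal coloring of a nonempty $K_r$-free graph $G$ has a rainbow
induced path of order at least $\frac14\chi(G)^{1/r}$. If $G$ is triangle-free, it has
one of order at least $(\chi(G)/16)^{1/3}$.
\end{theorem}

\begin{proof}
Let $t\geq1$ be the largest order of a rainbow induced path, and set $d=(r-2)(t-1)$
and $h=r-1$. By Bertrand's postulate, there is a prime $q$ with
\[
(r-1)(r-2)t<q\leq2(r-1)(r-2)t.
\]
In particular $q>dh$ and $q>t$. Let $m=t^{r-2}q^2+1$. Since $t<q$ and $r\geq3$, we
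have $m\leq q^r=q^{h+1}$.

Assume for contradiction that $\chi(G)\geq m$, and let $G'$ be the subgraph induced
by $m$ of the color classes. Then $\chi(G')=m$, for otherwise recoloring $G'$ would
give a proper coloring of $G$ with fewer than $\chi(G)$ colors. By
Theorem~\ref{partition}, $V(G')$ is the union of $t^{r-2}$ sets which are $d$-narrow.
Each of them uses at most $q^{h+1}$ colors, and so is $q^2$-colorable by
Lemma~\ref{algebraic}. Hence $\chi(G')\leq t^{r-2}q^2<m$, a contradiction.

We conclude that
\[
\chi(G)\leq t^{r-2}q^2\leq4(r-1)^2(r-2)^2\,t^r.
\]
The right-hand side equals $16t^3$ when $r=3$, and it is at most $(4t)^r$ for every
$r\geq3$, since $2(r-1)(r-2)\leq2^r$.
\end{proof}

\end{document}
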